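\documentclass[]{article}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amsfonts}
\usepackage[left=3cm,right=2cm]{geometry}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Prob}[1]{\operatorname{\mathbb{P}}\left[#1\right]}
\newcommand{\Expect}[1]{\operatorname{\mathbb{E}}\left[#1\right]}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\ball}{\operatorname{ball}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Brownian couplings, contraction, and a short proof of non-shyness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
\citet{Kendall-2009} proved that two co-adapted reflected Brownian motions in a bounded convex domain must come arbitrarily close to each other, provided that the domain is planar or has no line segments in its boundary. \citet{BBK-2013} removed the proviso by means of a change of measure and a pursuit game. We give a short elementary proof which covers all bounded convex domains in all dimensions. It rests on one inequality for the transition probabilities of a single reflected Brownian motion, and on the fact that a convex set can be contracted slightly into itself.
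\end{abstract}

\section{Introduction}\label{sec:introduction}

Can two copies of a Markov process be run together, without foresight, so that they have some chance of keeping their distance for ever? \citet{BBC-2007} called such couplings \emph{shy}, and ruled them out for reflected Brownian motion in smooth, bounded, strictly convex planar domains. \citet[Theorems 7 and 8]{Kendall-2009} ruled them out in (a) bounded convex domains of any dimension with no line segments in the boundary, and (b) arbitrary bounded convex planar domains. \citet[Theorem 1]{BBK-2013} then treated suitably regular bounded \(\operatorname{CAT}(0)\) domains, among which are all bounded convex domains; see also \citet{BBK-2014}. The purpose of this note is to give a much simpler proof of the convex result (Theorem \ref{thm:main} below), which contains both (a) and (b).

We first recall the definitions. Throughout, \(D\subset\Reals^n\) is a bounded convex domain, \(B\) is a standard \(n\)-dimensional Brownian motion with \(B_0=0\), and \(\ball(z,r)\) is the closed Euclidean ball with centre \(z\) and radius \(r\).

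\begin{defn}[Reflected Brownian motion]
Reflected Brownian motion in \(\overline D\), started at \(x\in\overline D\), is the continuous adapted \(\overline D\)-valued solution of
\begin{equation}\label{eq:reflecting}
X_t\quad=\quad x+B_t+\int_0^t\nu_s\d L_s\,.
\end{equation}
Here \(L\) is continuous and non-decreasing and grows only when \(X\in\partial D\), and at such times \(\nu_s\) is an inward unit normal at \(X_s\), in the sense that
\begin{equation}\label{eq:normal}
\langle z-X_s,\nu_s\rangle\quad\geq\quad0\qquad\text{for all }z\in\overline D\,.
\end{equation}
\end{defn}
\noindent
Equation \eqref{eq:reflecting} has a unique solution for every bounded convex domain \citep[Theorem 3.1]{Tanaka-1979}. We write \(P^x_t\) for the law of \(X_t\), viewed as a measure on \(\Reals^n\).

\begin{defn}[Co-adapted coupling]
A \emph{co-adapted coupling} provides, for each pair of starting points, two reflected Brownian motions \(X\), \(Y\) in \(\overline D\) on one probability space, such that for all \(s,t\geq0\) and Borel sets \(A\)
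\begin{equation}\label{eq:coadapted}
\Prob{X_{s+t}\in A\mid\F_s}\;=\;P^{X_s}_t(A)\,,\qquad
\Prob{Y_{s+t}\in A\mid\F_s}\;=\;P^{Y_s}_t(A)\,,
\end{equation}
where \(\F_s=\sigma\{X_u,Y_u:u\leq s\}\).
\end{defn}
\noindent
By the usual monotone class argument, \eqref{eq:coadapted} remains true when \(A\) is a ball whose centre and radius are \(\F_s\)-measurable.

\begin{defn}[Shy coupling]
The coupling is \emph{shy} if, for some starting points and some \(\varepsilon>0\),
\[
\Prob{\|X_t-Y_t\|>\varepsilon\text{ for all }t\geq0}\quad>\quad0\,.
\]
\end{defn}

The proofs of \citet{Kendall-2009} and \citet{BBK-2013} both begin by representing the coupling as a stochastic differential system with matrix-valued controls. Kendall then constructs a function of \((X,Y)\) which is a supermartingale for every choice of controls. Line segments in \(\partial D\) give the local time terms the wrong sign, and in the plane this is repaired by a delicate minimum over several such functions. Bramson, Burdzy and Kendall add a large drift to the system, approximate the result by a deterministic Lion and Man game, and show that greedy pursuit succeeds. They then remove the drift using the Cameron--Martin--Girsanov theorem and continuity of the Skorokhod map. Convexity makes their metric geometry easy, but these steps remain.

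The proof below needs no stochastic calculus for the pair \((X,Y)\), and does not distinguish between flat and curved parts of the boundary. It has two ingredients.
\begin{enumerate}
\item Over a short time, \(X\) is more likely to arrive near a prescribed target at distance \(\rho\) than \(Y\) is to move appreciably further than \(\rho\). So under any coupling there is a definite chance that the first happens and the second does not (Section \ref{sec:lemmas}).
\item Put the origin in \(D\) and take the target to be \(\lambda Y\), with \(\lambda\) slightly less than \(1\). While \(X\) covers the distance \(\rho=\|X-\lambda Y\|\), the target moves at most about \(\lambda\rho\). Repetition therefore shrinks the gap geometrically (Section \ref{sec:results}).
\end{enumerate}

Both ingredients have precedents. \citet[Example 3.5]{BBC-2007} compare two short-time marginal probabilities in just this way, for Brownian motion on graphs. The link between shyness and pursuit also originates in their paper, and was developed by \citet{BBK-2013}. Lemma \ref{lem:comparison} is a known kind of comparison, closely related to the Neumann heat kernel inequalities of \citet{Chavel-1986} and \citet{Kendall-1989}; we prove it in full. Multiplication by \(\lambda<1\) is the classical way to turn a non-expansive map into a strict contraction (see for example \citealp{Browder-1967}), and connections between fixed points and the Lion and Man game are studied by \citet{LNP-2017}. Finally, \(\|x-\lambda y\|^2\) is a close relative of the function used by \citet{Kendall-2009}, as explained in Section \ref{sec:conclusion}.

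\section{Two lemmas on transition probabilities}\label{sec:lemmas}

No coupling appears in this section. The first lemma says that reflection can only help Brownian motion to be near a given point of \(\overline D\).

\begin{lem}\label{lem:comparison}
For all \(x,z\in\overline D\) and \(t,r>0\),
\[
P^x_t(\ball(z,r))\quad\geq\quad\Prob{x+B_t\in\ball(z,r)}\,.
\]
\end{lem}

\begin{proof}
Translate so that \(z=0\). Let \(f\) be a smooth compactly supported function on \(\Reals^n\) such that \(f(w)\) is a non-increasing function of \(\|w\|\), and set \(u(s,w)=\Expect{f(w+B_s)}\). Then \(u\) is smooth with bounded derivatives, is rotationally symmetric in \(w\), and solves \(\partial_su=\tfrac12\Delta u\) with \(u(0,\cdot)=f\).

Moreover \(u\) is non-increasing in \(\|w\|\). Indeed, for \(s>0\), \(w\neq0\) and \(\mathbf{e}=w/\|w\|\),
\[
\partial_{\mathbf{e}}u(s,w)\quad=\quad(2\pi s)^{-n/2}\int_{\Reals^n}\partial_{\mathbf{e}}f(v)\exp\left(-\tfrac{\|v-w\|^2}{2s}\right)\d v\,.
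\]
Pair each \(v\) satisfying \(\langle v,\mathbf{e}\rangle>0\) with its mirror image \(v^*\) in the hyperplane \(\mathbf{e}^\perp\). We have \(\partial_{\mathbf{e}}f(v)=-\partial_{\mathbf{e}}f(v^*)\leq0\) and \(\|v-w\|\leq\|v^*-w\|\), so the integral is non-positive.

Thus \(\nabla u(s,w)\) is a non-negative multiple of \(-w\). Apply It\^o's formula to \(u(t-s,X_s)\), where \(X\) solves \eqref{eq:reflecting}:
\[
f(X_t)\quad=\quad u(t,x)+\int_0^t\langle\nabla u(t-s,X_s),\d B_s\rangle+\int_0^t\langle\nabla u(t-s,X_s),\nu_s\rangle\d L_s\,.
\]
The first integral has mean zero, and the second is non-negative by \eqref{eq:normal} with \(z=0\). Hence \(\Expect{f(X_t)}\geq\Expect{f(x+B_t)}\). Now let \(f\) converge boundedly and pointwise to the indicator of \(\ball(0,r)\).
\end{proof}

The second lemma compares the chance of reaching a target with the chance of making any longer journey.

\begin{lem}\label{lem:overlap}
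For each \(\eta>0\) there are \(h>0\) and \(p>0\), depending only on \(\eta\), \(n\) and \(\diam D\), such that for all \(x,y,z\in\overline D\)
\begin{equation}\label{eq:overlap}
P^x_h\big(\ball(z,\eta)\big)+P^y_h\big(\ball(y,\|x-z\|+2\eta)\big)\quad\geq\quad1+p\,.
\end{equation}
\end{lem}

\begin{proof}
Let \(V\) be the volume of \(\ball(0,\eta)\). By dominated convergence we can fix \(h>0\) so small that
\[
\int_{\Reals^n}e^{-\eta\|w\|/(2h)}\d w\quad\leq\quad\tfrac12V\,.
\]
Write \(g(a)=(2\pi h)^{-n/2}e^{-a^2/(2h)}\), so that \(B_h\) has density \(g(\|w\|)\), and put \(r=\|x-z\|+\eta\). Since \(\ball(z-x,\eta)\subseteq\ball(0,r)\), Lemma \ref{lem:comparison} gives
\[
P^x_h(\ball(z,\eta))\quad\geq\quad\Prob{B_h\in\ball(z-x,\eta)}\quad\geq\quad Vg(r)\,.
\]
If \(\|w\|>r+\eta\) then \(\|w\|^2-r^2=(\|w\|-r)(\|w\|+r)\geq\eta\|w\|\), and so \(g(\|w\|)\leq g(r)e^{-\eta\|w\|/(2h)}\). A second use of Lemma \ref{lem:comparison} gives
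\[
1-P^y_h(\ball(y,r+\eta))\quad\leq\quad\Prob{\|B_h\|>r+\eta}\quad\leq\quad\tfrac12Vg(r)\,.
\]
Subtracting, and using \(r\leq\diam D+\eta\), we obtain \eqref{eq:overlap} with \(p=\tfrac12Vg(\diam D+\eta)\).
\end{proof}

\section{Theorem and proof}\label{sec:results}

\begin{thm}\label{thm:main}
Let \(D\) be any bounded convex domain in \(\Reals^n\). Then reflected Brownian motion in \(\overline D\) has no shy co-adapted coupling. More precisely, for each \(\varepsilon>0\) there are \(T>0\) and \(q\in(0,1]\), depending only on \(\varepsilon\), \(n\) and \(\diam D\), such that for every co-adapted coupling, all starting points and all integers \(m\geq1\),
\begin{equation}\label{eq:tail}
\Prob{\|X_t-Y_t\|>\varepsilon\text{ for }t=T,2T,\ldots,mT}\quad\leq\quad(1-q)^m\,.
\end{equation}
\end{thm}

\begin{proof}
Translate so that \(0\in D\). Choose first \(\lambda\in(0,1)\), and then \(\eta>0\) and an integer \(N\geq1\), so that
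\begin{equation}\label{eq:constants}
(1-\lambda)\diam D\;\leq\;\frac\varepsilon3\,,\qquad
\frac{3\eta}{1-\lambda}\;\leq\;\frac\varepsilon3\,,\qquad
\lambda^N\diam D\;\leq\;\frac\varepsilon3\,.
\end{equation}
Take \(h\) and \(p\) from Lemma \ref{lem:overlap}, and set
\[
\rho_t\quad=\quad\|X_t-\lambda Y_t\|\,.
\]
By convexity \(\lambda Y_t\in\overline D\), and in particular \(\rho_t\leq\diam D\).

The first step is a \textbf{contraction with positive probability}: for every \(s\geq0\),
\begin{equation}\label{eq:step}
\Prob{\rho_{s+h}\leq\lambda\rho_s+3\eta\mid\F_s}\quad\geq\quad p\,.
\end{equation}
To see this, consider the two events
\[
\big[\,\|X_{s+h}-\lambda Y_s\|\leq\eta\,\big]\qquad\text{and}\qquad\big[\,\|Y_{s+h}-Y_s\|\leq\rho_s+2\eta\,\big]\,.
\]
By \eqref{eq:coadapted} and Lemma \ref{lem:overlap} with \((x,y,z)=(X_s,Y_s,\lambda Y_s)\), their conditional probabilities given \(\F_s\) sum to at least \(1+p\). So both occur with conditional probability at least \(p\), and when they do,
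\[
\rho_{s+h}\;\leq\;\|X_{s+h}-\lambda Y_s\|+\lambda\|Y_s-Y_{s+h}\|\;\leq\;\eta+\lambda(\rho_s+2\eta)\;\leq\;\lambda\rho_s+3\eta\,.
\]

The second step is \textbf{iteration}. Put \(T=Nh\) and \(q=p^N\). By successive conditioning, the event in \eqref{eq:step} occurs for all \(N\) starting times \(s,s+h,\ldots,s+(N-1)h\) with conditional probability at least \(q\) given \(\F_s\). In that case \(\rho_{s+T}\leq\lambda^N\rho_s+3\eta/(1-\lambda)\), and so by \eqref{eq:constants}
\[
\|X_{s+T}-Y_{s+T}\|\;\leq\;\rho_{s+T}+(1-\lambda)\|Y_{s+T}\|\;\leq\;\lambda^N\diam D+\frac{3\eta}{1-\lambda}+(1-\lambda)\diam D\;\leq\;\varepsilon\,.
\]
Thus \(\Prob{\|X_{s+T}-Y_{s+T}\|>\varepsilon\mid\F_s}\leq1-q\) for every \(s\geq0\). Applying this with \(s=0,T,\ldots,(m-1)T\) yields \eqref{eq:tail}, and letting \(m\to\infty\) shows that the coupling is not shy.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

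Theorem \ref{thm:main} contains both theorems of \citet{Kendall-2009}. It also recovers the uniform exponential moment noted there, since by \eqref{eq:tail} the first time at which \(\|X-Y\|\leq\varepsilon\) has a geometric tail, uniformly over couplings and starting points.

It is instructive to see why line segments in the boundary have caused no trouble. With its pole at the origin and \(\lambda=1/(1+\delta)\), Kendall's basic function can be rewritten as
\[
\tfrac12\|x-y\|^2+\tfrac\delta2\left(\|x\|^2-\|y\|^2\right)\quad=\quad\tfrac1{2\lambda}\|x-\lambda y\|^2-\tfrac{\lambda\delta^2}2\|y\|^2\,,
\]
so it is nearly a multiple of \(\rho^2\). Like that function, \(\rho\) can be increased by reflection when \(X\) and \(Y\) lie on a common flat piece of \(\partial D\). Our argument never differentiates \(\rho\), however. During each step it measures distances only from the frozen points \(\lambda Y_s\) and \(Y_s\), and the push from a convex boundary never increases the distance from a fixed point of \(\overline D\).

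Finally, Section \ref{sec:results} uses little of the Euclidean structure. It works for a Markov process on any compact metric space, provided that the analogue of Lemma \ref{lem:overlap} holds and the identity map is a uniform limit of strict contractions \(F\) of the space: one simply takes \(\rho=\dist(X,F(Y))\). Lemma \ref{lem:overlap} is a weak form of Varadhan's short-time heat kernel asymptotics, which are known in great generality \citep{Norris-1997}. This suggests a similar route to the results of \citet{BBK-2013,BBK-2014} on \(\operatorname{CAT}(0)\) and star-shaped domains, which we do not pursue here.

\end{document}
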